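\documentclass[aps,pra,amsmath,amssymb,onecolumn,notitlepage]{revtex4}
\usepackage{bm}

\newcommand{\Ket}[1]{\vert #1\rangle}
\newcommand{\Bra}[1]{\langle #1\vert}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Adiabatic Theorems for Steepest Entropy Ascent in $N$-State Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adiabatic theorems are proven for the Steepest Entropy Ascent master equation of a system with any finite number of states. In a process of duration $T$, a gapped ground state is followed with an error of order at most $1/T$ plus the initial error, uniformly in the dimension and in the relaxation-rate functional. For a constant rate $\gamma$ and an almost pure initial state, the leading error due to the driving is found exactly. It equals $4A/[\gamma T\ln(\gamma T)]$, where $A$ is the Fubini--Study action of the ground state, and it does not depend on the spectrum. Only the lowest and the highest level are robust: every full-rank state approaches a canonical state that moves at constant entropy, so an inner level loses more than half of its population however small the initial impurity is. For a static Hamiltonian we obtain an optimal global bound on the approach to equilibrium. A rotating field, an avoided crossing and stimulated Raman adiabatic passage are treated as examples.
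\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Unitary dynamics conserves the von Neumann entropy and cannot bring an isolated system to a canonical state. The Steepest Entropy Ascent (SEA) approach adds to the Liouville--von Neumann equation a nonlinear term that raises the entropy as fast as the conservation laws allow~\cite{Beretta1984,GS2001,Beretta2009}. Its stationary states and its linearization around equilibrium are known~\cite{GS2001,Beretta2009}. Far from equilibrium, detailed results concern mostly two-state systems~\cite{Beretta1985} and states that commute with the Hamiltonian~\cite{Beretta2006,Li2016}. The recent theory of invariant hypoequilibrium manifolds also assumes commutation~\cite{Beretta2026}.

Driving generates coherences, so commutation is lost. SEA equations with time-dependent Hamiltonians appear in Refs.~\cite{Beretta1985,Kim2017}, and their adiabatic limit was examined by Militello~\cite{Militello2018}, whose work is the closest to ours. He argued that a slowly driven two-state system prepared near an eigenstate keeps following it in spite of the entropy production, and he supported the argument with numerical examples. To our knowledge, this robustness has not been proven or quantified, nor has it been decided for more than two states.

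For linear master equations the corresponding theory is well developed. Avron, Fraas, Graf and Grech proved adiabatic theorems for contracting linear evolutions and found a tunneling probability of order $1/T$ under dephasing, $T$ being the duration of the process~\cite{AFGG2011,AFGG2012}. Their results do not cover the SEA equation, which is nonlinear and is not Lipschitz continuous at the pure states one wishes to follow.

Here we prove the robustness proposed in Ref.~\cite{Militello2018} for the extremal levels of any finite system and for any relaxation-rate functional. For a constant rate we compute the leading error, which is of order $1/(T\ln T)$. We also show that robustness fails for all the other levels, and we identify the state that the system follows instead.

Section~\ref{sec:SEA} fixes the notation. Section~\ref{sec:static} gives a global relaxation bound for static Hamiltonians. Section~\ref{sec:TD} contains the adiabatic theorems and the examples, and Sec.~\ref{sec:discussion} discusses their scope. The proofs are in the appendices.

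\section{Steepest Entropy Ascent Approach}\label{sec:SEA}

Consider a system with $2\le N<\infty$ states and a Hamiltonian $H$ that is never a multiple of the identity $I$. We set $\hbar=1$. For a density operator $\rho>0$ define
\begin{equation}
K=-\ln\rho,\qquad \langle X\rangle=\tr(\rho X),\qquad S=\langle K\rangle,\qquad U=\langle H\rangle,
\end{equation}
together with $\Cov(X,Y)=\frac12\langle\{X,Y\}\rangle-\langle X\rangle\langle Y\rangle$ and $\Var X=\Cov(X,X)$. With probability and energy as constraints, the SEA equation is
\begin{equation}\label{eq:SEA}
\dot\rho=-\ii[H,\rho]+\frac{\gamma}{2}\bigl\{K-S-\beta(H-U),\,\rho\bigr\},
\qquad
\beta=\frac{\Cov(K,H)}{\Var H}.
\end{equation}
This is the equation of Ref.~\cite{Militello2018}, whose coefficients are $\nu=\beta/2$ and $\mu=\beta U-S$. The rate $\gamma$ is a positive constant unless otherwise stated.

The right-hand side is smooth for $\rho>0$. Hence a solution is unique and can be continued as long as its smallest eigenvalue stays away from zero. Adding a multiple of $I$ to $H$ leaves the equation unchanged. Since $\Cov(K-\beta H,H)=0$, the energy and entropy balances are
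\begin{equation}\label{eq:balance}
\dot U=\langle\dot H\rangle,\qquad \dot S=\gamma\Sigma,\qquad
\Sigma=\Var(K-\beta H)=\min_{b\in\mathbb R}\Var(K-bH).
\end{equation}

Canonical states are denoted by $\omega_b=\ee^{-bH}/\tr\ee^{-bH}$, with $b$ of either sign. The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ stand for the operator, trace and Hilbert--Schmidt norms.

\section{SEA Evolutions of $N$-State Systems}\label{sec:static}

Monotonicity of the entropy does not by itself determine the final state, because canonical states restricted to invariant subspaces of $H$ are stationary too. The following theorem excludes them as limits of full-rank states and gives the rate of convergence.

\begin{theorem}\label{th:static}
Let $H$ be time independent and $\rho(0)>0$. Let $d_0$ be the logarithm of the ratio of the largest to the smallest eigenvalue of $\rho(0)$, and let $\omega$ be the canonical state with mean energy $U(0)$. Then the solution exists for all $t\ge0$, and
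\begin{equation}\label{eq:static}
S(\omega)-S(\rho(t))\le\frac{d_0^2}{8}\,\ee^{-2\gamma t},
\qquad
\|\rho(t)-\omega\|_1\le\frac{d_0}{2}\,\ee^{-\gamma t}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:contraction}. The bounds contain neither $N$ nor $H$, and the initial coherences are arbitrary. If a fraction $\lambda$ of $I/N$ is mixed into a pure state, then $d_0\le\ln(N/\lambda)$. Equilibration then takes a time of order at most $\gamma^{-1}\ln\ln(N/\lambda)$.

The two-state case, studied in Ref.~\cite{Beretta1985}, shows that the bounds are optimal. Write $\rho=(I+\bm r\cdot\bm\sigma)/2$ and $H=g\,\bm n\cdot\bm\sigma/2$, with $|\bm n|=1$, $r=|\bm r|$ and $z=\bm r\cdot\bm n$. The SEA term contributes $\gamma[\bm m-(\bm m\cdot\bm r)\bm r]$ to $\dot{\bm r}$, where $\bm m=-(\artanh r)\,\bm r/r-\beta g\bm n/2$. The value of $\beta$ cancels the component along $\bm n$, which leaves
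\begin{equation}\label{eq:Bloch}
\dot{\bm r}=g\,\bm n\times\bm r-\Gamma\,(\bm r-z\bm n),
\qquad
\Gamma=\gamma\,\frac{(1-r^2)\artanh r}{r\,(1-z^2)}.
\end{equation}
For $z=0$ we have $\omega=I/2$ and $\|\rho-\omega\|_1=r=\tanh(d_0\ee^{-\gamma t}/2)$. Both bounds in \eqref{eq:static} are therefore asymptotically attained, prefactors included.

\section{Time-Dependent Hamiltonian Models}\label{sec:TD}

From now on $H=H(s)$, where $s=t/T\in[0,1]$. Primes denote derivatives with respect to $s$. As in Ref.~\cite{Militello2018}, Eq.~\eqref{eq:SEA} is used with the instantaneous Hamiltonian. We first find the slow limit of an arbitrary full-rank state and then turn to the following of eigenstates.

\subsection{General Framework}\label{sec:general}

Let $\beta_0$ and $S_*$ be the inverse temperature and the entropy of the canonical state of $H(0)$ with mean energy $U(0)$. If $\beta_0\neq0$ we require
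\begin{equation}\label{eq:cond}
S_*>\ln m(s)\qquad\text{for all } s,
\end{equation}
where $m(s)$ is the degeneracy of the lowest level for $\beta_0>0$ and of the highest level for $\beta_0<0$. This is automatic when that level is nondegenerate.

On the half-line of $b$ containing $\beta_0$, the entropy of $\omega_b$ has the nonzero derivative $-b\Var H$ and ranges over $(\ln m,\ln N)$. Thus \eqref{eq:cond} is exactly the condition for a canonical state $\omega_*(s)$ of $H(s)$ with entropy $S_*$ to exist on that half-line. This state is unique, and by the implicit function theorem it is as smooth as $H$. If $\beta_0=0$ we put $\omega_*=I/N$.

\begin{theorem}\label{th:isentropic}
Let $H(s)$ be of class $C^1$, let $\rho(0)>0$, and assume \eqref{eq:cond} if $\beta_0\ne0$. There are constants $C$ and $T_0$, depending on $H$, $\gamma$ and $\rho(0)$, such that for $T\ge T_0$ the solution exists on $[0,T]$ and
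\begin{equation}\label{eq:isentropic}
\|\rho(t)-\omega_*(t/T)\|_1\le\frac{d_0}{2}\,\ee^{-\gamma t}+\frac CT .
\end{equation}
\end{theorem}

The system first equilibrates at constant energy and then moves at constant entropy. No spectral gap is required, and levels may cross. The proof is also in Appendix~\ref{app:contraction}.

\subsection{Adiabaticity}\label{sec:adiabaticity}

Assume now that $H(s)$ is of class $C^2$ and has a nondegenerate ground level $E_0(s)$, with projector $P(s)$ and gap $g(s)\ge g_*>0$. The excited levels are unrestricted. The error of the adiabatic following is
\begin{equation}
q(t)=1-\tr[\rho(t)P(t/T)].
\end{equation}
The constants in Theorem~\ref{th:isentropic} are not uniform as the initial state becomes pure. Near the ground state a uniform statement holds.

\begin{theorem}\label{th:uniform}
Let $\gamma\ge0$ be any continuous function of time and of the state $\rho>0$. Every positive definite solution of \eqref{eq:SEA} satisfies
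\begin{equation}\label{eq:uniform}
q(t)\le C\left[q(0)+\frac1T\right]
\end{equation}
on its interval of definition within $[0,T]$. The constant $C$ depends only on $g_*$ and on the maxima of $\|H\|$, $\|H'\|$ and $\|H''\|$. In particular, it does not depend on $\gamma$, $N$ or $\rho(0)$.
\end{theorem}

The proof is in Appendix~\ref{app:uniform}. The same result holds for a nondegenerate highest level, since \eqref{eq:SEA} is invariant under $(\rho,H)\to(\bar\rho,-\bar H)$, the bar denoting complex conjugation. For $N=2$ this proves the robustness proposed in Ref.~\cite{Militello2018}, whatever the relaxation functional.

The order $1/T$ cannot be improved in this generality. Introduce the squared Fubini--Study speed of the ground state and its action,
\begin{equation}\label{eq:action}
G(s)=\tfrac12\tr[P'(s)^2],\qquad A(s)=\int_0^sG(s')\,\dd s' .
\end{equation}
For $N=2$, choose the functional $\gamma$ so that $\Gamma$ in \eqref{eq:Bloch} is a positive constant. The equation is then a linear dephasing equation. For $\rho(0)=P(0)$ such an equation gives $q(T)=2T^{-1}\int_0^1\Gamma G/(g^2+\Gamma^2)\,\dd s+O(T^{-2})$~\cite{AFGG2011}, and by linearity an initial impurity of order $T^{-2}$ does not change this.

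For the constant rate used in Ref.~\cite{Militello2018} the error is smaller, and its leading term can be found exactly. Fix a density operator $\chi>0$, for instance $I/N$, and take
\begin{equation}\label{eq:initial}
\rho(0)=(1-\lambda)P(0)+\lambda\chi,\qquad U_0=\lambda\tr\{\chi[H(0)-E_0(0)]\}.
\end{equation}

\begin{theorem}\label{th:sharp}
Fix $H(\cdot)$, $\chi$ and a constant $\gamma>0$. Let $T\to\infty$ and $\lambda\to0^+$ in any way such that $\ln\ln(1/\lambda)=o(T)$. Then the solution eventually exists on $[0,T]$, and for every $s\in(0,1]$
\begin{equation}\label{eq:sharp}
q(sT)=\frac{U_0}{g(0)}+\frac{4A(s)}{\gamma T\ln(\gamma T)}
+o\!\left(\lambda+\frac1{T\ln T}\right).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}, where we also show that $o(T)$ cannot be replaced by $O(T)$ in the hypothesis.

The first term in \eqref{eq:sharp} describes the transfer of the initial excess energy to the first excited level. The second is due to the driving, and the proof identifies its origin. After a transient, entropy is produced at the rate $4G/(\gamma T^2)$. A small entropy $S$ corresponds to an excited population $S/\ln(1/S)$, which gives the logarithm.

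The driving term contains no energy eigenvalue. By the Cauchy--Schwarz inequality, on a given path it is minimized by moving at constant Fubini--Study speed, whereas the optimal schedule under linear dephasing depends on the gap~\cite{AFGG2010}. The term also decreases when $\gamma$ grows, like the Zeno suppression of tunneling found in Ref.~\cite{AFGG2011}.

The other levels behave in the opposite way. Suppose that the whole spectrum is nondegenerate for all $s$, and let $P_n(s)$ project on a level that is neither the lowest nor the highest. Take $\rho(0)=(1-\lambda)P_n(0)+\lambda\chi$. In any canonical state, one other level is at least as populated as level $n$, and a third level has positive population. Theorem~\ref{th:isentropic} therefore gives
\begin{equation}\label{eq:inner}
\lim_{T\to\infty}\tr[\rho(sT)P_n(s)]=\tr[\omega_*(s)P_n(s)]<\frac12
\end{equation}
for all $\lambda,s\in(0,1]$. Together with Theorem~\ref{th:uniform}, this shows that \emph{adiabatic following of a level is stable against a small impurity if and only if the level is the lowest or the highest}. Two-state systems are the only ones in which all levels are robust.

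{\it Rotating field} --- Let $H=\Omega(\ee^{2\pi\ii s}\Ket1\Bra0+\mathrm{h.c.})$, so that the field makes one turn, and let $\chi=I/2$. Then $G=\pi^2$, and to the accuracy of \eqref{eq:sharp}
\begin{equation}
q(T)\simeq\frac\lambda2+\frac{4\pi^2}{\gamma T\ln(\gamma T)}
\end{equation}
for every fixed $\Omega\neq0$. If instead $\rho(0)=(1-\lambda)\Ket1\Bra1+\lambda I/2$, then $\beta_0=0$ and Theorem~\ref{th:isentropic} gives $\rho\to I/2$. This accounts for the departure from unitary evolution reported for that state in Ref.~\cite{Militello2018}.

{\it Avoided crossing} --- Let $H=x\sigma_z+\xi\sigma_x$ with $\xi>0$. The bias $x$ is swept from $-X$ to $X$ at the rate $\kappa=2X/T$, and $\chi=I/2$. Here $G=X^2\xi^2/(x^2+\xi^2)^2$, so for fixed $X$ and $\xi$
\begin{equation}
q(T)\simeq\frac\lambda2+\frac{\kappa}{\gamma\xi\ln(\gamma T)}
\left[\arctan\frac X\xi+\frac{X\xi}{X^2+\xi^2}\right].
\end{equation}
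This is the SEA counterpart of the Landau--Zener formula. The bracket approaches $\pi/2$ for a wide sweep.

{\it Stimulated Raman adiabatic passage} --- This protocol transports the middle eigenstate of a three-state system~\cite{Vitanov2017}, and on resonance its breakdown can be computed exactly. Let
\begin{equation}
H=\Omega_p(t)\Ket1\Bra2+\Omega_s(t)\Ket2\Bra3+\mathrm{h.c.},
\end{equation}
with real pulses that never vanish together, and let $\rho(0)=(1-\lambda)\Ket1\Bra1+\lambda I/3$. In the basis $(\Ket1,\ii\Ket2,\Ket3)$ the Hamiltonian is imaginary and antisymmetric, so its unitary propagator $W(t)$ is real. Consider
\begin{equation}
\rho(t)=\frac{W(t)\,\rho(0)^{\theta}\,W(t)^\dagger}{\tr[\rho(0)^{\theta}]},\qquad \theta=\ee^{-\gamma t}.
\end{equation}
This matrix is real and symmetric, so $U=\beta=0$. Its derivative is $-\ii[H,\rho]+\gamma\rho(K-S)$, hence it solves \eqref{eq:SEA}. If $\mathcal F_0=|\Bra3W(T)\Ket1|^2$ is the unitary transfer efficiency, then
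\begin{equation}
\Bra3\rho(T)\Ket3=\frac{f+(1-f)\mathcal F_0}{1+2f},
\qquad
f=\left(\frac{\lambda}{3-2\lambda}\right)^{\exp(-\gamma T)} .
\end{equation}
For small $\lambda$ the efficiency passes from $\mathcal F_0$ to $1/3$ in a window of order one around $\gamma T=\ln\ln(1/\lambda)$.

\section{Discussion}\label{sec:discussion}

The slow limit of the SEA dynamics is adiabatic in the thermodynamic sense: after the initial equilibration it conserves the entropy, and in general not the individual populations. An isentropic canonical state stays close to an eigenstate only at the two ends of the spectrum. There the following is robust for every relaxation functional, and for a constant rate its error is given by \eqref{eq:sharp}. Inner eigenstates are stationary for a static Hamiltonian just as the extremal ones are, but this does not protect them. In the Raman example a purer preparation delays the breakdown only doubly logarithmically, so an efficient slow transfer would bound $\gamma$ with very little dependence on the impurity.

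The results concern Eq.~\eqref{eq:SEA} for full-rank states in finite dimension. They do not cover the SEA equations for composite systems or those built on other metrics. The remainder in Theorem~\ref{th:sharp} is not uniform as the gap closes, and we have not determined its rate. Since the large parameter in the proof is a logarithm, corrections may be significant at moderate $T$.

\appendix

\section{Contraction Toward the Canonical States}\label{app:contraction}

In this appendix we prove Theorems~\ref{th:static} and~\ref{th:isentropic}. Here and below, differential inequalities for locally Lipschitz functions hold almost everywhere, and the value of $C$ may change from line to line.

{\it Hilbert's metric} --- For $X,Y>0$, let $m_\pm$ be the extreme eigenvalues of $Y^{-1/2}XY^{-1/2}$. They are the best constants in $m_-Y\le X\le m_+Y$. Hilbert's projective metric $d(X,Y)=\ln(m_+/m_-)$ is a standard tool for maps and flows on cones~\cite{Bushell1973,Gaubert2013}. It satisfies the triangle inequality and is locally Lipschitz. It is invariant under positive rescaling of either argument and under $(X,Y)\to(ZXZ^\dagger,ZYZ^\dagger)$ for invertible $Z$.

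Operator monotonicity of $x^\theta$ for $0\le\theta\le1$~\cite{Bhatia} gives
\begin{equation}\label{eq:power}
d(X^\theta,Y^\theta)\le\theta\,d(X,Y).
\end{equation}
If $\tr X=\tr Y$, then $m_-\le1\le m_+$, so $\ee^{-d}Y\le X\le\ee^{d}Y$.

{\it Contraction} --- Along a solution define $b(t)$ by
\begin{equation}\label{eq:b}
\dot b=\gamma(\beta-b),\qquad b(0)=0 .
\end{equation}
The same relaxation law governs the sector temperatures of commuting hypoequilibrium states~\cite{Li2016,Beretta2026}. Put $d(t)=d(\rho(t),\omega_{b(t)})$, where $\omega_b$ refers to the instantaneous Hamiltonian. Then $d(0)=d_0$.

For small $h>0$ let $Z_h=\exp[-h(\ii+\gamma\beta/2)H]$. With all quantities evaluated at time $t$ unless indicated, Eqs.~\eqref{eq:SEA} and \eqref{eq:b} give
\begin{align}
\rho(t+h)&=\ee^{h\gamma(\beta U-S)}\,Z_h\,\rho^{1-\gamma h}Z_h^\dagger+o(h),\\
\ee^{-b(t+h)H}&=Z_h\,(\ee^{-bH})^{1-\gamma h}Z_h^\dagger+o(h).
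\end{align}
By \eqref{eq:power} and the invariances, the distance between the two left-hand sides is at most $(1-\gamma h)d(t)+o(h)$. If $|b|\le B$, updating the Hamiltonian to time $t+h$ adds at most $C_Bh\|\dot H\|+o(h)$, where $C_B$ depends only on $B$ and $\max\|H\|$. Therefore
\begin{equation}\label{eq:ddot}
\dot d\le-\gamma d+C_B\|\dot H\|\qquad\text{while } |b|\le B .
\end{equation}

{\it Bound on $b$} --- Suppose that $U$ is at distance at least $\Delta>0$ from both ends of the spectrum. For $b>0$, the inequality $\rho\le\ee^d\omega_b$ gives
\begin{equation}
\Delta\le U-E_{\min}\le\ee^d\sum_j(E_j-E_{\min})\,\ee^{-b(E_j-E_{\min})}\le\frac{N\ee^d}{b}.
\end{equation}
The case $b<0$ is symmetric, so
\begin{equation}\label{eq:bbound}
|b|\le N\ee^d/\Delta .
\end{equation}
Since $\rho\ge\ee^{-d}\omega_b$, an upper bound on $d$ and a lower bound on $\Delta$ keep $\rho$ uniformly positive. The solution can then be continued.

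{\it Distance from equilibrium} --- Let $x_j$ and $e_j$ be the eigenvalues and eigenvectors of $\omega_b^{-1/2}\rho\,\omega_b^{-1/2}$, and put $w_j=\Bra{e_j}\omega_b\Ket{e_j}$. Both $(w_j)$ and $(w_jx_j)$ are probability distributions. The relative entropy $D(\rho\|\omega_b)=\tr\rho(\ln\rho-\ln\omega_b)$ is at most the Belavkin--Staszewski relative entropy~\cite{HiaiPetz}, that is,
\begin{equation}
D(\rho\|\omega_b)\le\sum_jw_jx_j\ln x_j=:M .
\end{equation}
Hoeffding's lemma states that $\mathbb E\,\ee^{Y}\le\exp(\mathbb EY+d^2/8)$ for a random variable $Y$ confined to an interval of length $d$~\cite{Hoeffding}. Apply it to $Y=-\ln x_j$ with probabilities $w_jx_j$. It yields $1\le\exp(-M+d^2/8)$, so $M\le d^2/8$.

Let $\omega[U,s]$ be the canonical state of $H(s)$ with mean energy $U$. Since it has the same energy as $\rho$,
\begin{equation}
D(\rho\|\omega_b)=D(\rho\|\omega[U,s])+D(\omega[U,s]\|\omega_b),
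\qquad
D(\rho\|\omega[U,s])=S(\omega[U,s])-S(\rho).
\end{equation}
With Pinsker's inequality $\|\rho-\omega\|_1^2\le2D(\rho\|\omega)$ we obtain
\begin{equation}\label{eq:Pinsker}
S(\omega[U,s])-S(\rho)\le d^2/8,\qquad \|\rho-\omega[U,s]\|_1\le d/2 .
\end{equation}

{\it Proof of Theorem~\ref{th:static}} --- The energy is constant and lies strictly between the extreme eigenvalues. Equation \eqref{eq:ddot} gives $d\le d_0\ee^{-\gamma t}$. Global existence follows from \eqref{eq:bbound}, and the bounds follow from \eqref{eq:Pinsker}. \hfill$\square$

{\it Proof of Theorem~\ref{th:isentropic}} --- Let $u(s)=\tr(\omega_*H)$, so that $u(0)=U(0)$. Constancy of the entropy of $\omega_*$ implies $\tr(\omega_*'H)=0$, which holds trivially if $\beta_0=0$. Hence $u'=\tr(\omega_*H')$.

Let $2\Delta$ be the minimum distance of $u(s)$ from the ends of the spectrum. On the compact set $|U-u(s)|\le\Delta$, the state $\omega[U,s]$ is Lipschitz in $U$. As long as $|U-u|\le\Delta$ and $d\le d_0+1$, Eqs.~\eqref{eq:bbound} and \eqref{eq:ddot} give
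\begin{equation}
d(t)\le d_0\ee^{-\gamma t}+C/T .
\end{equation}
From \eqref{eq:balance} and \eqref{eq:Pinsker},
\begin{equation}
\left|\frac{\dd}{\dd t}(U-u)\right|=\frac1T\bigl|\tr[(\rho-\omega_*)H']\bigr|\le\frac CT\bigl(|U-u|+d\bigr).
\end{equation}
The time integral of $d$ is bounded independently of $T$, so Gronwall's inequality gives $|U-u|\le C/T$. For large $T$ the two provisional bounds are thus never reached, and the solution extends to $[0,T]$. Finally, $\|\rho-\omega_*\|_1\le d/2+C|U-u|$, which is \eqref{eq:isentropic}. \hfill$\square$

\section{Stability of the Ground State}\label{app:uniform}

In this appendix we prove Theorem~\ref{th:uniform}. All constants depend only on the quantities listed in that theorem. We write $x\asymp y$ when $x/y$ lies between two positive constants.

Put $\epsilon=1/T$ and $Q=I-P$, and shift $H$ so that $E_0=0$. Choose a normalized ground vector $\phi(s)$ with $\langle\phi|\phi'\rangle=0$, and let $v=\phi'$. Then $\|v\|^2=G$. Denote by $H^{-1}$ the inverse of $H$ on the range of $Q$. The Riesz formula for $P$ bounds $v$, $H^{-1}$ and their first derivatives independently of $N$.

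Let $p_0\ge p_1\ge\dots$ be the eigenvalues of $\rho$, with eigenvectors $\psi_j$, and choose the phase of $\psi=\psi_0$ so that $\langle\phi|\psi\rangle\ge0$. Define
\begin{equation}
p=1-p_0,\qquad k_j=-\ln p_j,\qquad c=Q\rho\,\phi,\qquad a=\gamma\beta/2 .
\end{equation}
The vector $c$ collects the coherences between the ground level and the others. We work in the region $q\le q_*$, where $q_*$ is a sufficiently small constant.

{\it Dominant eigenvector} --- We have $p_0\ge1-q$, $\|Q\rho Q\|\le q$ and $p_0\|Q\psi\|^2\le q\le p+\|Q\psi\|^2$. Projecting $\rho\psi=p_0\psi$ with $Q$ gives $(p_0-Q\rho Q)Q\psi=\langle\phi|\psi\rangle c$. Therefore
\begin{equation}\label{eq:psi}
Q\psi=c+O(q\|c\|),\qquad p\le q\le p+C\|c\|^2 .
\end{equation}

{\it Size of $\beta$} --- From $g_*Q\le H\le CQ$ we get $U\asymp q$ and $\langle H^2\rangle\asymp q$, hence $\Var H\asymp q$. Moreover,
\begin{equation}
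\Cov(K,H)=\sum_jp_jk_j\Bra{\psi_j}H\Ket{\psi_j}-SU\le CS .
\end{equation}
For $j\ge1$ we have $|\langle\psi_j|\phi\rangle|^2\le\|Q\psi\|^2\le1/2$, so $\Bra{\psi_j}H\Ket{\psi_j}\ge g_*/2$. Also $\sum_{j\ge1}p_jk_j\ge p\ge p_0k_0$, so this sum is at least $S/2$. Thus $\Cov(K,H)\ge(g_*/4-U)S$, and
\begin{equation}\label{eq:beta}
U\asymp\Var H\asymp q,\qquad \beta\asymp S/q .
\end{equation}
In particular $\beta>0$ and $a\ge0$.

{\it Equations for $U$ and $c$} --- Differentiating $H\phi=0$ gives $H'\phi=-Hv$. Hence
\begin{equation}\label{eq:U}
\dot U=-2\epsilon\,\mathrm{Re}\langle v|Hc\rangle+O(\epsilon q).
\end{equation}
Differentiating $c$ and using \eqref{eq:SEA}, we find
\begin{align}
Q\dot c&=-(\ii+a)Hc-\epsilon v+\zeta,\label{eq:c}\\
\zeta&=2aUc+\gamma Q\rho(K-S)\phi+\epsilon(Q\rho\,v+qv).
\end{align}
The operator $X=\rho(K-S)$ has norm at most $S$, and $X\psi=x_0\psi$ for some $x_0$. Since $QX\phi=Q(X-x_0)(I-\Ket\psi\Bra\psi)\phi$, we have $\|QX\phi\|\le2S\|Q\psi\|$. By \eqref{eq:beta}, $\gamma S\le Caq$. It follows that
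\begin{equation}\label{eq:zeta}
\|\zeta\|\le Cq\,(a\|c\|+\epsilon).
\end{equation}

{\it Two Lyapunov functions} --- Let $c_*=\ii\epsilon H^{-1}v$, the usual first correction of unitary adiabatic theory, and put $y=\|c-c_*\|$. Then $-\ii Hc-\epsilon v=-\ii H(c-c_*)$, which does not contribute to $\dot y$. Furthermore $\|\dot c_*\|\le C\epsilon^2$ and
\begin{equation}
\mathrm{Re}\langle c-c_*|Hc\rangle\ge g_*\|c\|^2-\epsilon\|v\|\|c\| .
\end{equation}
Choose a constant $B$ so large that the right-hand side is at least $g_*y\|c\|/4$ whenever $y\ge B\epsilon$. For small $q_*$, Eqs.~\eqref{eq:c} and \eqref{eq:zeta} then give
\begin{equation}\label{eq:y}
\dot y\le-\frac{g_*}{8}\,a\|c\|+C\epsilon(q+\epsilon)\qquad\text{if } y\ge B\epsilon .
\end{equation}
By \eqref{eq:U} and \eqref{eq:y},
\begin{equation}\label{eq:F1}
F_1=U+\max(y,B\epsilon)\qquad\text{satisfies}\qquad \dot F_1\le C\epsilon F_1 .
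\end{equation}

A second function handles large initial coherences. Equation \eqref{eq:c} implies
\begin{equation}
\frac{\dd}{\dd t}\mathrm{Im}\langle v|c\rangle=-\mathrm{Re}\langle v|Hc\rangle+O(a\|c\|+\epsilon).
\end{equation}
Let $F_2=U-2\epsilon\,\mathrm{Im}\langle v|c\rangle+B'\epsilon y$. In $\dot F_2$ the terms containing $\langle v|Hc\rangle$ cancel. For a large constant $B'$, the terms $O(\epsilon a\|c\|)$ are absorbed by the negative term in \eqref{eq:y}. Thus, while $y\ge B\epsilon$,
\begin{equation}\label{eq:F2}
\dot F_2\le C\epsilon(q+\epsilon),\qquad |F_2-U|\le C\epsilon .
\end{equation}

{\it Proof of Theorem~\ref{th:uniform}} --- Up to the first time $t_*$ at which $y\le B\epsilon$, Eq.~\eqref{eq:F2} and Gronwall's inequality give $q\le C[q(0)+\epsilon]$, because $\epsilon t\le1$. If $t_*$ is reached, then $F_1(t_*)\le C[q(0)+\epsilon]$, and \eqref{eq:F1} extends the bound to later times.

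If $C[q(0)+\epsilon]<q_*$, the solution therefore never leaves the region $q\le q_*$. Otherwise \eqref{eq:uniform} holds trivially with the constant $C/q_*$, since $q\le1$. \hfill$\square$

\section{Leading Term of the Adiabatic Error}\label{app:sharp}

In this appendix we prove Theorem~\ref{th:sharp}, keeping the notation of Appendix~\ref{app:uniform}. Constants may now depend on $N$, $\gamma$ and $\chi$. The $o(\cdot)$ estimates are uniform on the time intervals indicated. Put
\begin{equation}
\delta=\lambda+\epsilon,\qquad L=\ln\frac1\delta,\qquad \Lambda=\ln\frac1\lambda,\qquad \eta=\lambda+\frac\epsilon L\ge\frac\delta L .
\end{equation}
If $\lambda\le\epsilon$, then $L=\ln(\gamma T)+O(1)$. If $\lambda>\epsilon$, both $\epsilon/L$ and $\epsilon/\ln(\gamma T)$ are $o(\lambda)$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
q(sT)=\frac{U_0}{g(0)}+\frac{4\epsilon A(s)}{\gamma L}+o(\eta).
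\end{equation}

{\it Step 1: preliminary bounds} --- Initially $q,\|c\|\le\lambda$, so \eqref{eq:F1} gives
\begin{equation}\label{eq:apriori}
q,\ \|c\|\le C\delta
\end{equation}
as long as the solution exists. Since $p\ln(1/p)\le\sum_{j\ge1}p_jk_j\le p\ln(N/p)$ and $0\le p_0k_0\le p$,
\begin{equation}\label{eq:Sp}
S=p\ln(1/p)+O(p).
\end{equation}
The entropy is nondecreasing, and $S(0)\ge\lambda/C$ because $\chi>0$. With \eqref{eq:psi} and \eqref{eq:beta} this yields $0<\beta\le C\Lambda$.

Let $V$ be the variance of $H$ in the vector $\psi$. By \eqref{eq:psi},
\begin{equation}\label{eq:V}
V=\|Hc\|^2\,[1+O(q)] .
\end{equation}
The entropy production has two lower bounds,
\begin{equation}\label{eq:Sigma}
\Sigma\ge p_0\beta^2V,\qquad \Sigma\ge p_0V\,\frac{\Var K}{\Var H}.
\end{equation}
For the first, keep only the contribution of $\psi$ to $\Var(K-\beta H)$ and recall that $\psi$ is an eigenvector of $K$. For the second, let $H_d$ be the diagonal part of $H$ in the basis $(\psi_j)$. Then $\Cov(K,H)=\Cov(K,H_d)$ and $\Var H_d\le\Var H-p_0V$. The Cauchy--Schwarz inequality, applied in $\Sigma=\Var K-\Cov(K,H)^2/\Var H$, gives the claim.

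{\it Step 2: equation for $K$} --- Let $\Phi$ be the linear map that multiplies the $(i,j)$ matrix element in the basis $(\psi_j)$ by
\begin{equation}
\frac{p_i+p_j}{2}\,\frac{\ln p_i-\ln p_j}{p_i-p_j}=\frac{k_i-k_j}{2}\coth\frac{k_i-k_j}{2}\ge1,
\end{equation}
the value being $1$ if $p_i=p_j$. At equilibrium this is the factor found in the linearization of Ref.~\cite{GS2001}. In the Hilbert--Schmidt product, $\Phi-1$ is self-adjoint and nonnegative, and it annihilates $K$ and $I$. The divided-difference formula for the derivative of a matrix function~\cite{Bhatia} turns \eqref{eq:SEA} into
\begin{equation}
\dot K=-\ii[H,K]-\gamma(K-S)+\gamma\beta\,[\Phi(H)-U].
\end{equation}

Let $b$ solve $\dot b=\gamma(\beta-b)$ with $b=0$ at some starting time. Since $\beta>0$, we have $b\ge0$ afterwards. Let $R$ be the traceless part of $K-bH$. Up to a multiple of $I$,
\begin{equation}
\dot R=-\ii[H,R]-\gamma R+\gamma\beta(\Phi-1)(H)-\epsilon bH' .
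\end{equation}
Now $\tr[R\,(\Phi-1)(H)]=-b\tr[H\,(\Phi-1)(H)]\le0$, so
\begin{equation}\label{eq:R}
\frac{\dd}{\dd t}\|R\|_2\le-\gamma\|R\|_2+C\epsilon b .
\end{equation}
Taking $0$ as the starting time, we find $b\le C\Lambda$ and $\|R\|_2\le C\Lambda$. The traceless part of $K$ is thus $O(\Lambda)$ at all times. In particular $\rho$ stays uniformly positive, and the solution exists on $[0,T]$.

{\it Step 3: initial growth of the entropy} --- Let $t_1$ be the first time at which $S\ge\delta/L$, with $t_1=T$ if there is none. We claim that, if $t_1>0$,
\begin{equation}\label{eq:early}
U_0=o(\eta),\qquad q=o(\eta)\ \text{ on } [0,t_1],\qquad A(\epsilon t_1)=o(1).
\end{equation}
On this interval \eqref{eq:Sp} gives $p\le C\delta/L^2$, so $q\le p+C\delta^2=o(\eta)$. This proves the first two statements. Also $\lambda\le CS(0)\le C\delta/L$, so eventually $\delta\le2\epsilon$.

For the third statement, note that $\Var H\le Cq\le C(S+\epsilon^2)$ and
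\begin{equation}
\Var K\ge p_0\sum_{j\ge1}p_j(k_j-k_0)^2\ge p_0\,p\ln^2(p_0/p)\ge C^{-1}S\ln(1/S).
\end{equation}
The second bound in \eqref{eq:Sigma} and Eq.~\eqref{eq:V} then imply
\begin{equation}\label{eq:growth}
\|c\|^2+\Sigma\le C\Sigma\left[1+\frac{\epsilon^2}{S\ln(1/S)}\right]
=\frac C\gamma\,\frac{\dd}{\dd t}\left[S-\epsilon^2\ln\ln\frac1S\right].
\end{equation}

The first bound in \eqref{eq:Sigma} gives $a\|c\|\le C\sqrt\Sigma$. Since $P\dot c=-\dot Pc$, Eq.~\eqref{eq:c} becomes
\begin{equation}
\dot c=-\epsilon v+O(\|c\|+\sqrt\Sigma+\epsilon^2).
\end{equation}
On each interval $[n,n+1]\subset[0,t_1]$ with integer $n$, multiply by $\sin\pi(t-n)$ and integrate by parts. Since $v$ changes by $O(\epsilon)$ there, the Cauchy--Schwarz inequality gives
\begin{equation}
\epsilon^2G(\epsilon n)\le C\int_n^{n+1}(\|c\|^2+\Sigma)\,\dd t+C\epsilon^4 .
\end{equation}
Summing over $n$, dividing by $\epsilon$ and using \eqref{eq:growth}, we obtain
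\begin{equation}
A(\epsilon t_1)\le C\left(L^{-1}+\epsilon\ln\Lambda+\epsilon\right).
\end{equation}
This tends to zero by the hypothesis on $\lambda$, which proves \eqref{eq:early}.

If $t_1=T$, then \eqref{eq:goal} already follows. Otherwise $\delta/L\le S\le C\delta L$ for $t\ge t_1$. Equations \eqref{eq:Sp}, \eqref{eq:psi}, \eqref{eq:apriori} and \eqref{eq:beta} then give, for $t\ge t_1$,
\begin{equation}\label{eq:late}
\ln\frac1p=L\,[1+o(1)],\qquad q=\frac SL\,[1+o(1)]\ge\frac{\delta}{2L^2},\qquad \beta\asymp L .
\end{equation}

{\it Step 4: a short transient} --- Let $\tau=\gamma^{-1}\ln(\Lambda T)$, so that $\epsilon\tau\to0$, and put $t_2=\min(t_1+2\tau,T)$. Then $A(\epsilon t_2)=o(1)$. By \eqref{eq:c}, \eqref{eq:zeta} and \eqref{eq:late},
\begin{equation}
\frac{\dd}{\dd t}\|c\|\le-C^{-1}L\|c\|+C\epsilon ,
\end{equation}
and so $\int_{t_1}^{t_2}\|c\|\,\dd t\le C(\delta+\epsilon\tau)/L=o(1/L)$. Whether $t_1$ vanishes or not, $U(t_1)=O(\eta)$. Equation \eqref{eq:U} and Gronwall's inequality therefore give
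\begin{equation}\label{eq:layer}
U(t)=U(t_1)+o(\eta)\qquad\text{on } [t_1,t_2].
\end{equation}

For large $T$, the case $sT\le t_2$ requires $t_1>0$, and then \eqref{eq:goal} follows from \eqref{eq:early} and \eqref{eq:layer}. From now on assume $sT>t_2$.

{\it Step 5: the value of $\beta$} --- Define $b$ and $R$ as in Step 2, with starting time $t_1$. Then $0\le b\le CL$ and $\|R(t_1)\|_2\le C\Lambda$. By \eqref{eq:R},
\begin{equation}\label{eq:Rsmall}
\|R\|_2\le C\epsilon L\qquad\text{for } t\ge t_1+\tau .
\end{equation}
Weyl's eigenvalue inequality~\cite{Bhatia} gives $k_1-k_0=bg+O(\epsilon L)$. Since $p/N\le p_1\le p$, we conclude from \eqref{eq:late} that $bg=L[1+o(1)]$. Moreover,
\begin{equation}
|\beta-b|^2=\frac{\Cov(R,H)^2}{(\Var H)^2}\le\frac{\Var R}{\Var H}\le\frac{C\epsilon^2L^4}{\delta}\le C\delta L^4=o(1).
\end{equation}
Hence, for $t\ge t_1+\tau$,
\begin{equation}\label{eq:betavalue}
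b=\frac Lg\,[1+o(1)],\qquad \beta=\frac Lg\,[1+o(1)] .
\end{equation}

{\it Step 6: the entropy production} --- Let
\begin{equation}
w=c+\frac{2\epsilon g}{\gamma L}\,H^{-1}v .
\end{equation}
The gap is Lipschitz in $s$, even where excited levels cross, so the added term has time derivative $O(\epsilon^2/L)$. Inserting \eqref{eq:betavalue} into \eqref{eq:c} and using \eqref{eq:zeta}, we get for $t\ge t_1+\tau$
\begin{equation}
\frac{\dd}{\dd t}\|w\|\le-C^{-1}L\|w\|+o(\epsilon).
\end{equation}
Eventually $\ee^{-L\tau/C}\le\epsilon^2$, so $\|w\|=o(\epsilon/L)$ for $t\ge t_2$. By \eqref{eq:V} and \eqref{eq:betavalue}, both $\beta^2V$ and $b^2V$ then equal $4\epsilon^2G/\gamma^2+o(\epsilon^2)$.

The variance of $R$ in the vector $\psi$ is $b^2V$. The minimum property in \eqref{eq:balance} and the first bound in \eqref{eq:Sigma} therefore give
\begin{equation}
p_0\beta^2V\le\Sigma\le\Var R\le\bigl\langle(R-\Bra\psi R\Ket\psi)^2\bigr\rangle\le b^2V+4p\|R\|^2 .
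\end{equation}
The last term is $O(\delta\epsilon^2L^2)=o(\epsilon^2)$. Thus
\begin{equation}\label{eq:production}
\dot S=\frac{4\epsilon^2}{\gamma}\,G+o(\epsilon^2)\qquad\text{on } [t_2,T].
\end{equation}

{\it Step 7: conclusion} --- Integrate \eqref{eq:production} and divide by $L$. Using \eqref{eq:late}, $A(\epsilon t_2)=o(1)$ and $q(t_2)=O(\eta)$, we find
\begin{equation}
q(sT)=q(t_2)+\frac{4\epsilon A(s)}{\gamma L}+o(\eta).
\end{equation}
It remains to show that $q(t_2)=U_0/g(0)+o(\eta)$. If $t_1>0$, both $q(t_2)$ and $U_0$ are $o(\eta)$, by \eqref{eq:early} and \eqref{eq:layer}.

If $t_1=0$, then $U(t_2)=U_0+o(\eta)$ and $g(\epsilon t_2)\to g(0)$. At time $t_2$, subtract the mean value of $K-bH$ in $\psi$ from its mean value in $\rho$. This gives
\begin{equation}
S-k_0=b\,(U-\Bra\psi H\Ket\psi)+O(p\|R\|).
\end{equation}
Here $k_0=O(p)$, $b\Bra\psi H\Ket\psi=O(L\delta^2)$ and $p\|R\|$ are all $o(S)$. Hence $U=(S/b)[1+o(1)]=gq\,[1+o(1)]$ at $t_2$, which completes the proof of \eqref{eq:goal}. \hfill$\square$

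{\it The condition on $\lambda$} --- Steps 1 and 2 do not use this condition. We always have
\begin{equation}
\Sigma\le\Var K\le\sum_jp_jk_j^2\le Np\ln^2(1/p)\le CS\ln(1/S),
\end{equation}
so $\ln\ln(1/S)$ decreases at a bounded rate. If $\ln\ln(1/\lambda)=C'T$ with a sufficiently large constant $C'$, then $p\le S\le\epsilon^2$ throughout the process. Equations \eqref{eq:psi} and \eqref{eq:apriori} give $q=O(T^{-2})$, and \eqref{eq:sharp} fails whenever $A(s)>0$.

\end{document}
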